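# A short proof of deterministic $(\Delta+1)$-list coloring in $O(\log\log\log n)$ low-space MPC rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czumaj, Davies and Parter proved that $(\Delta+1)$-list coloring can be solved deterministically in $O(\log\log\log n)$ rounds of low-space MPC. The known proofs derandomize an intricate distributed coloring algorithm and must repair the errors of a pseudorandom generator along the way. We give a short proof that needs neither that algorithm nor any repairs. It combines a lossless derandomization lemma with a constant-round reduction to polylogarithmic degree, which we analyze from scratch using Chernoff's bound and Hall's theorem.

## 1. Introduction

In the low-space MPC model, the input is spread over machines with $O(n^\phi)$ words of memory each. A word has $O(\log n)$ bits and can hold a vertex name or a color. In a round, each machine computes locally and then sends and receives $O(n^\phi)$ words. The global space is the total memory. We give a new proof of the main theorem of [CDP21].

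**Theorem.** *For every constant $\phi\in(0,1)$ there is a deterministic MPC algorithm that, given a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, and a list of $\Delta+1$ colors for each vertex, finds a proper coloring from the lists in $O(\log\log\log n)$ rounds. It uses local space $O(n^\phi)$, global space $\widetilde O(m+n^{1+\phi})$ and local time $\exp(O(n^\phi))$.*

Written out in full, the input lists could exceed this global space. Our algorithm reads only $\widetilde O(m+n)$ list entries and ignores the rest.

**Previous proofs.** The randomized $O(\log\log\log n)$ bound is due to Chang, Fischer, Ghaffari, Uitto and Zheng [CFGUZ], combined with the network decomposition of Rozhoň and Ghaffari [RG]. To our knowledge it is still the best bound, and there are two proofs of its deterministic version.

- Czumaj, Davies and Parter [CDP21] derandomize the algorithm of Chang, Li and Pettie [CLP] procedure by procedure. That algorithm has a hierarchy of $\log\log\Delta$ decompositions and six classes of dense vertices.
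- Coy, Czumaj, Davies-Peck and Mishra [CCDM] develop a general framework and apply it to the subroutines of Halldórsson, Kuhn, Nolin and Tonoyan [HKNT]. This also solves $(\deg+1)$-list coloring, a generalization that we do not reprove.

In both proofs the generator fails on some vertices even when the randomized step succeeds everywhere with high probability. Both papers identify this as a main difficulty.

**What is new.** We make two simplifications.

1. *Derandomization without failures* (Lemma 1). We store the generator as a polynomial instead of a table, so its error can be far below $1/n$. Every local step that succeeds with high probability can then be made to succeed everywhere. No deferred vertices, modified invariants or short identifiers are needed.
2. *A four-step coloring algorithm* (Section 5) replaces [CLP] and [HKNT]. After generating slack, we use the low-degree routine to color all but a $1/\operatorname{polylog} n$ fraction of the vertices. Degrees shrink while slack does not, so crude estimates suffice and the almost-cliques can be colored by one matching each. Even the simplified distributed algorithm of [HNT] needs outliers, specially chosen leaders and iterated color trials. We need none of these.

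The proof also shows that the problem reduces deterministically, with $O(1)$ additional rounds, to $O(1)$ successive calls of $(\deg+1)$-list coloring at polylogarithmic degree.

**What is assumed.** We use standard MPC primitives. Sorting and prefix sums take $O(1)$ deterministic rounds and linear global space [Goo, GSZ]. By repeated doubling, each vertex can gather its radius-$T$ ball on its own machine in $O(1+\log T)$ rounds, provided all such balls occupy at most $n^{\phi/3}$ words.

We cite one coloring result. We use it only at polylogarithmic degree, as does [CDP21].

**Fact A** ([BEPS] with [RG]; see also [GHMN, Theorem 6]). *Suppose a graph has at most $n$ vertices and maximum degree $d$, and each vertex $v$ has a list of $\deg(v)+1$ colors. For every constant $c$, a randomized LOCAL algorithm colors it in $T=O(\log d)+\operatorname{poly}(\log\log n)$ rounds with probability at least $1-n^{-c}$. The output of a vertex is computed from its radius-$T$ ball and the random bits there, in time polynomial in $\log n$ and the size of the ball.*

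**Borrowed ideas.** A union bound over all small circuits against a highly independent hash function appears in [TV]. Distributed seed fixing is from [CPS, CDP20], and splitting vertices and colors is from [CFGUZ, CDP20]. Slack from sparsity and almost-clique decompositions go back to [Reed, EPS, HSS]. Bounding external degrees and anti-degrees by sparsity is from [HKMT]. Setting vertices aside is from [HNT], and coloring almost-cliques by matching sampled colors is from [ACK]. We prove every version that we use.

## 2. Conventions

We assume that $n$ is large in terms of $\phi$. The letter $n$ always refers to the original graph. Put $\lambda=\lceil\log_2 n\rceil^2$. We write *w.h.p.* for "with probability $1-e^{-\Omega(\lambda)}$". This is preserved by union bounds over $\operatorname{poly}(n)$ events. By Chernoff's bound, a sum $Y$ of independent $0/1$ variables satisfies
$$|Y-\mathbb EY|\le\sqrt{\lambda\,\mathbb EY}+\lambda\qquad\text{w.h.p.}\tag{1}$$

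Each of our random choices is uniform on a set of size at most $n^2$. We make it by reducing a random $\lceil10\log_2 n\rceil$-bit number modulo that size. This changes the probability of an event involving at most $n$ choices by at most $n^{-7}$.

An *instance* is a graph with lists $L(v)$ whose sizes $p_v=|L(v)|$ exceed the degrees $d_v=|N(v)|$. We write $N[v]=N(v)\cup\{v\}$. The *slack* of $v$ is $s_v=p_v-d_v\ge1$.

When a vertex is colored, we delete it and remove its color from its neighbors' lists. **This never decreases the slack of a remaining vertex.** In particular, what remains is again an instance.

## 3. Derandomization without failures

Let $B$ be the largest power of two with $B\le n^{\phi/4}$. Give each random bit a name in $\{0,1\}^w$, where $w=O(\log n)$. A *test* is a Boolean circuit whose inputs are named random bits and whose description, including the names, has at most $B$ bits. A test is *reliable* if it fails with probability at most $n^{-6}$ on independent uniform bits.

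**Lemma 1.** *Suppose the machines hold at most $n^3$ reliable tests, or can generate them locally one at a time. Then in $O(1)$ deterministic rounds they can agree on values for all the random bits, described by $O(B^2)$ words, that pass every one of these tests.*

*Proof.* Let $J$ be a power of $B$ with $n^4\le J\le n^5$. Identify $[J]\times\{0,1\}^w$ with the field $\mathbb F$ of order $J2^w$. A polynomial $f$ over $\mathbb F$ of degree less than $B^2$ defines $J$ assignments: in assignment $j$, the bit named $x$ is the last bit of $f(j,x)$. Call $f$ *good* if every possible reliable test fails under fewer than $B$ of these assignments.

A good $f$ exists. The values of a uniformly random $f$ at any $B^2$ distinct points are independent and uniform. A test reads at most $B$ bits, so its outcomes under any $B$ of the assignments are independent. A fixed reliable test therefore fails under $B$ or more assignments with probability at most
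$$\binom JB n^{-6B}\le n^{-B}.$$
There are fewer than $2^{B+1}$ tests, and $2^{B+1}n^{-B}<1$.

Every machine finds the lexicographically first good $f$ by enumerating polynomials, tests and test inputs. This takes $O(B^2)$ words and $\exp(O(B^2\log n))$ time.

Now count the pairs consisting of a given test and an index $j$ under which it fails. There are fewer than $n^3B\le J$ of them. Starting from $I=[J]$, we maintain an interval $I$ that accounts for fewer than $|I|$ such pairs.

Cut $I$ into $B$ equal intervals. Each machine counts its failing pairs in each interval. The counts are added along a $B$-ary tree of machines, which has constant depth, and the interval with the smallest total becomes the new $I$. After $\log_BJ=O(1)$ steps we have $I=\{j\}$, and assignment $j$ passes all the tests. ∎

The search for $f$ does not depend on the input graph. It is the only superpolynomial computation in this paper.

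**Corollary 2.** *For every constant $c$, instances of maximum degree at most $\log^c n$ can be colored deterministically in $O(\log\log\log n)$ rounds, using one machine per vertex.*

*Proof.* Trim each list to $d_v+1$ colors and take $T=\operatorname{poly}(\log\log n)$ from Fact A. Balls of radius $T+1$ have size $n^{o(1)}$, so we can gather them in $O(\log T)$ rounds. The test for $v$ simulates the algorithm of Fact A and checks that $v$ outputs a color of $L(v)$ that no neighbor outputs. This test has size $n^{o(1)}$ and is reliable. Apply Lemma 1. ∎

## 4. Four combinatorial lemmas

Throughout, $D$ is an integer. An instance is *$D$-balanced* if $\frac34D\le p_v\le D$ for all $v$.

### Splitting

A *$(k,r,t)$-split*, where $1\le r<k$, labels the vertices from $[k]$ and the colors from $[k-r]$ so that every vertex $v$ has

- between $d_v/k-t$ and $d_v/k+t$ neighbors with each label in $[k]$, and
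- at least $p_v/(k-r)-t$ colors in $L(v)$ with each label in $[k-r]$.

Its *main part* consists of the vertices with labels in $[k-r]$. Each of them keeps only the neighbors and colors that have its own label. Different labels use different colors, so a proper coloring of the main part is also proper in the original graph.

**Lemma 3.** *If $D/2\le p_v\le D$ for all $v$ and $t\le rD/(4k^2)$, then the main part is an instance of maximum degree at most $D/k+t$.*

*Proof.* The degree bound is immediate. The new list size exceeds the new degree because
$$\frac{p_v}{k-r}-\frac{d_v}k>\frac{r\,p_v}{k^2}\ge2t.\qquad∎$$

### Clusters

Fix a $D$-balanced instance and define
$$\rho(u,v)=\bigl|N[u]\,\triangle\,N[v]\bigr|,\qquad \zeta_v=s_v+\frac1D\sum_{u\in N(v)}\rho(u,v).$$
The function $\rho$ satisfies the triangle inequality. Call $v$ *dense* if $\zeta_v\le D/100$, and *sparse* otherwise. For dense $u$ and $v$, write $u\sim v$ if $|N[u]\cap N[v]|\ge D/2$.

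We define the *cluster* $C_v$ and the set $X_v$ of *exceptions* of $v$ as follows.

- If $v$ is dense, $C_v=\{u:u\sim v\}$. The set $X_v$ consists of the dense neighbors of $v$ outside $C_v$, together with $C_v\setminus N[v]$.
- If $v$ is sparse, $C_v=\{v\}$ and $X_v=N(v)$.

**Lemma 4.** *The clusters partition the vertex set, and $|X_v|\le100\zeta_v$ for every $v$.*

*Proof.* A dense vertex $v$ has $|N[v]|>p_v-s_v\ge0.74D$, so $\sim$ is reflexive. It is clearly symmetric.

If $u\sim v$, sum $\rho(u,v)\le\rho(u,x)+\rho(x,v)$ over $x\in N[u]\cap N[v]$. This gives $\frac D2\rho(u,v)\le D(\zeta_u+\zeta_v)$, so $\rho(u,v)\le0.04D$. Hence $u\sim v\sim w$ implies
$$|N[u]\cap N[w]|\ge|N[u]|-\rho(u,w)\ge0.74D-0.08D>D/2.$$
Thus $\sim$ is an equivalence relation.

If $v$ is sparse, then $|X_v|\le D\le100\zeta_v$. Let $v$ be dense. We use $\sum_{u\in N(v)}\rho(u,v)\le D\zeta_v$ twice.

A dense neighbor $u\notin C_v$ has $\rho(u,v)\ge0.74D-D/2$, so there are at most $5\zeta_v$ such neighbors. A vertex $w\in C_v\setminus N[v]$ lies in $N[u]\setminus N[v]$ for at least $D/2$ neighbors $u$ of $v$, so there are at most $2\zeta_v$ such vertices. ∎

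### Slack

Consider the following *trial*. Every vertex *marks* each color of its list independently with probability $q=1/(8D)$. A color is *free* at $u$ if $u$ marked it and no neighbor of $u$ did. Every vertex that has a free color takes one of them uniformly at random. The resulting partial coloring is proper. Primes denote quantities after the trial.

**Lemma 5.** *In a $D$-balanced instance with $D\ge\lambda^2$, w.h.p. every vertex $v$ left uncolored by the trial has $p'_v\ge D/2$ and $\zeta_v\le\lambda^6s'_v$.*

*Proof.* Fix $v$. Its neighbors make at most $D/8$ marks in expectation, and w.h.p. at most $D/4$. So $p'_v\ge D/2$.

A *witness* for a color $c$ is a set $W\subseteq N(v)$ of one of two kinds:

- a single vertex $u$ with $c\in L(u)\setminus L(v)$;
- two nonadjacent vertices $u,w$ with $c\in L(u)\cap L(w)$.

Each color that is taken by all members of one of its witnesses raises the slack of $v$ by at least one, and no color lowers it. Let $\alpha$ and $\beta$ count the pairs $(c,W)$ of the first and second kind, and put $\mu=\alpha/D+\beta/D^2$.

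*Bounding $\zeta_v$ by $\mu$.* Let $\ell_u=|L(u)\setminus L(v)|$, so that $\alpha=\sum_{u\in N(v)}\ell_u$. Let $M$ be the number of nonadjacent pairs in $N(v)$. Each $L(u)$ contains at least $\frac34D-\ell_u$ of the at most $D$ colors of $L(v)$. Therefore
$$|L(u)\cap L(w)|\ge D/2-\ell_u-\ell_w.$$
Summing over nonadjacent pairs gives $\beta\ge MD/2-D\alpha$, that is, $M\le2D\mu$. Also,
$$\rho(u,v)=2\,|N[v]\setminus N[u]|+d_u-d_v,\qquad d_u-d_v\le p_u-p_v+s_v\le\ell_u+s_v.$$
Summing over $u\in N(v)$ gives $\sum_u\rho(u,v)\le4M+\alpha+Ds_v$. Hence
$$\zeta_v\le9\mu+2s_v.\tag{2}$$
Since $s'_v\ge s_v\ge1$, we are done if $\mu\le\lambda^5$. Assume $\mu>\lambda^5$.

*Many colors are useful.* Call $c$ *useful* if it is free at all members of one of its witnesses. For a witness $W$ of $c$, consider the following event: among the at most $3D$ vertices adjacent to $v$ or to a member of $W$, exactly the members of $W$ mark $c$.

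This event makes $c$ useful and has probability at least $q^{|W|}(1-3Dq)\ge q^{|W|}/2$. For a fixed $c$, these events are disjoint. So the expected number of useful colors is at least $(q\alpha+q^2\beta)/2\ge\mu/128$.

Different colors are useful independently. By (1), w.h.p. there are $\Omega(\mu)$ useful colors and no vertex marks more than $2\lambda$ colors. Fix marks with these properties.

*Many useful colors are taken.* For each useful color, choose a witness at whose members it is free. A vertex lies in at most $2\lambda$ of the chosen witnesses, so we can greedily select $\Omega(\mu/\lambda)$ disjoint ones. For each of these, independently, all its members take the corresponding color with probability at least $(2\lambda)^{-2}$. Since $\mu/\lambda^3>\lambda^2$, (1) gives $s'_v\ge s_v+\Omega(\mu/\lambda^3)$ w.h.p. Together with (2), this proves the lemma. ∎

### Matching

**Lemma 6.** *Let a graph with lists, on at most $n$ vertices, be partitioned into parts. Suppose that every vertex $v$ satisfies
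$$p_v\ge|C|+2\lambda e_v,$$
where $C$ is its part and $e_v$ is its number of neighbors outside $C$. Let every vertex sample $\lambda$ colors from its list, uniformly and independently. Call a color* allowed *for $v$ if no neighbor of $v$ outside its part sampled it. Then w.h.p., in every part, the vertices can be given distinct colors so that each receives one of its own allowed samples. Any such choice is a proper coloring.*

*Proof.* The last assertion is immediate. Fix a part $C$ of size $h$, and fix all samples outside $C$. At most $\lambda e_v$ colors are disallowed for $v\in C$. We verify Hall's condition.

Let $A\subseteq C$ have size $a\ge1$. Reveal its $a\lambda$ samples one at a time, and collect those that are allowed for the vertex that drew them. Suppose $j<h$ distinct colors have been collected. The next sample, drawn by $v$, adds a new color with probability at least
$$1-\frac{j+\lambda e_v}{p_v}\ \ge\ \frac{h-j+\lambda e_v}{h+2\lambda e_v}\ \ge\ \frac{h-j}{2h}.$$

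The right side is the exact probability of progress for a coupon collector who draws uniformly from $[2h]$ and keeps only coupons in $[h]$. So the two processes can be coupled with our count never below the collector's.

If the collector ends with fewer than $a$ coupons, then some $b=h-a+1$ coupons of $[h]$ were never drawn. Thus Hall's condition fails in $C$ with probability at most
$$\sum_{a=1}^h\binom ha\binom hb\,e^{-\lambda ab/(2h)}.$$
Put $i=\min(a,b)\ge1$. Since $a+b=h+1$, both binomial coefficients are at most $h^i$, and $ab\ge ih/2$. Each term is therefore at most $(h^2e^{-\lambda/4})^i$, and the sum is at most $n^3e^{-\lambda/4}$. Take a union bound over the parts. ∎

## 5. Coloring when neighborhoods fit on a machine

Let $K=\lceil n^\delta\rceil$, where the constant $\delta>0$ is small enough in terms of $\phi$.

**Proposition 7.** *A $D$-balanced instance with $D\le K^8$ can be colored deterministically in $O(\log\log\log n)$ rounds and global space $O(n^{1+\phi})$.*

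*Proof.* By Corollary 2 we may assume $D\ge\lambda^{28}$. Give each vertex a machine. Compute $\zeta_v$, $C_v$ and $X_v$. These, and the words dense and sparse, refer to the initial instance throughout.

We use randomness three times. Each time we require, for each vertex or cluster, a condition that holds w.h.p. Any two vertices of a cluster are within distance two in the initial graph. So each condition can be checked in polynomial time from a ball of constant radius in that graph, using bipartite matching in Step 3.

The balls and the checking circuits have size $K^{O(1)}$, with an absolute constant in the exponent. This is at most $B$ for small $\delta$. Thus **Lemma 1 makes each condition hold everywhere, in $O(1)$ rounds.**

**Step 1: create slack.** Run the trial. By Lemmas 4 and 5, every remaining vertex satisfies
$$D/2\le p'_v\le D,\qquad |X_v|\le100\lambda^6s'_v.$$

**Step 2: color most vertices.** Put
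$$k=\lfloor D/\lambda^{20}\rfloor,\qquad r=\lceil k/\lambda^8\rceil,\qquad t=\lambda^{11}.$$
Then $\lambda^{20}\le D/k\le2\lambda^{20}$ and $\lambda^{-8}\le r/k\le2\lambda^{-8}$.

Label the remaining vertices from $[k]$ and the colors from $[k-r]$, uniformly and independently. Let $R$ be the set of vertices with labels $k-r+1,\dots,k-1$, and let $Z$ be the set with label $k$. By (1), w.h.p. the labeling is a $(k,r,t)$-split and every remaining $v$ satisfies
$$x_v:=|X_v\cap R|\ \le\ 4|X_v|/\lambda^8+2\lambda\ \le\ 400s'_v/\lambda^2+2\lambda.\tag{3}$$

Fix such a labeling. Since $rD/(4k^2)\ge\lambda^{12}/4\ge t$, Lemma 3 shows that the main part is an instance of maximum degree at most $3\lambda^{20}$. Color it by Corollary 2. Only $R\cup Z$ remains.

**Step 3: color $R$.** We apply Lemma 6 twice. First let $U$ be the set of dense vertices of $R$, and afterwards the set of sparse vertices of $R$. In both cases we use the graph induced by $U$, the current lists, and the parts $C_v\cap U$.

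To check the hypothesis, let $v\in U$ have $u_v$ neighbors in $U$ and $z_v$ neighbors in $Z$. These neighbors are uncolored and slack never decreases, so the current list of $v$ has at least $s'_v+u_v+z_v$ colors. By the definition of $X_v$, the part of $v$ has at most $1+u_v+x_v$ vertices, and $e_v\le x_v$. It therefore suffices to show
$$s'_v+z_v\ge1+(2\lambda+1)x_v.$$
By (3), the right side is at most $s'_v/2+7\lambda^2$. The inequality follows because the split guarantees
$$\frac{s'_v}2+z_v\ \ge\ \frac{s'_v+d'_v}k-t\ =\ \frac{p'_v}k-t\ \ge\ \frac{\lambda^{20}}2-\lambda^{11}\ \ge\ 7\lambda^2.$$
Fix the samples by Lemma 1, and let one machine per part compute its matching.

**Step 4: color $Z$.** The remaining instance has maximum degree at most $D/k+t\le3\lambda^{20}$. Color it by Corollary 2. ∎

## 6. Proof of the theorem

### Large degrees

We first color any instance whose lists all have the same size $D\le2n$. The global space will be $O(n^{1+\phi})$ plus a constant times the size of the instance.

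We use the recursion of [CFGUZ, CDP20]. It maintains $(1-\eta)D\le p_v\le D$ with $\eta\le1/4$, starting from $\eta=0$. If $D\le K^8$, apply Proposition 7.

Otherwise put $t=D/K^3$ and find a $(K,1,t)$-split as follows. Cut each neighborhood and each list into at most $2D/K^8$ blocks of size at most $K^8$. Under uniformly random labels, (1) shows that w.h.p. the count of every label in a block is within $2\sqrt\lambda K^4$ of its mean. This is one test of size $K^{O(1)}$ per block, so Lemma 1 enforces it for all blocks. The total error for a neighborhood or list is at most $4\sqrt\lambda D/K^4\le t$, as required.

Recursively color the main part, which is an instance by Lemma 3. Then recursively color the vertices with label $K$. Forming blocks and updating lists are done by sorting.

We check that the invariant holds in both calls. All degrees are at most $D/K+t$, and the list of $v$ has at least $p_v/K-t$ colors. For the main part this follows from the definition of a split. A vertex with label $K$ retains slack at least $s_v$ and at least $d_v/K-t$ neighbors, so its list has at least
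$$s_v+d_v/K-t\ge p_v/K-t$$
colors.

Before each call, trim the lists to at most $D'=\lfloor D/K+2t\rfloor$ colors. This number exceeds every degree, so we still have an instance. Each list falls short of $D'$ by at most
$$\eta D/K+3t\le(\eta+3/K^2)D'.$$
Since $D'\le2D/K$, the recursion has depth $O(1/\delta)=O(1)$. Hence $\eta=O(K^{-2})\le1/4$ throughout. There are $O(1)$ calls in total, so the number of rounds is $O(\log\log\log n)$.

Taking $D=\Delta+1$ proves the theorem with global space $O(n\Delta+n^{1+\phi})$.

### Global space

It remains to replace $n\Delta$ by $\widetilde O(m+n)$. Let $d_v$ denote the degree in the input graph. Keep only the first $\min\{\Delta+1,\,3\lambda^2(d_v+1)\}$ colors of each list, which is $\widetilde O(m+n)$ entries in total. The vertices that keep all $\Delta+1$ colors form an instance with equal list sizes. Color it as above.

Every other vertex $v$ still has at least $2\lambda^2(d_v+1)$ colors. Put $i(v)=\lceil\log_2(d_v+1)\rceil$ and choose $2^{i(v)}$ disjoint blocks of $\lambda^2$ colors in its list. If the colors receive uniformly random labels from $\{0,\dots,\lambda-1\}$, then w.h.p. every block contains every label. Enforce this by Lemma 1, and let $v$ keep one color with label $i(v)$ from each block.

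For each $i$, the vertices with $i(v)=i$ now induce an instance whose lists all have size $2^i$. These $O(\log n)$ instances use disjoint sets of colors, so we color them in parallel as above. The total is $O(\log\log\log n)$ rounds and global space $\widetilde O(m+n^{1+\phi})$. ∎
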